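\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\db}[1]{\{\!\{#1\}\!\}}

\begin{document}

\title{Pre-Calabi-Yau algebras, double Poisson brackets\\ and a three-term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iyudu, Kontsevich and Vlassopoulos which identifies the double Poisson brackets on an associative algebra $A$ with the pre-Calabi-Yau structures $m_2+m_3$ of type B on $A\oplus A^*$. For these structures the whole Maurer-Cartan equation is one identity with three terms. On cyclic words with one, two and three letters from $A^*$ it is, respectively, associativity, the double Leibniz rule and the double Jacobi identity, and on all other words it is trivial. The proof works over any field and in any dimension. A three-dimensional example shows that the restriction to type B cannot be dropped.
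\end{abstract}

\section{Introduction}

We deal with pre-Calabi-Yau structures \cite{KTV,Se,TZ} on an associative algebra $A$. These are solutions of the Maurer-Cartan equation on $A\oplus A^*$ which extend the product of $A$ and are cyclically invariant for the evaluation form. We compare them with the double Poisson brackets of Van den Bergh \cite{VdB}.

According to \cite{Kf,KR}, a noncommutative Poisson structure ought to induce ordinary Poisson brackets on representation spaces. Double Poisson brackets do so, and the following theorem \cite{IK,IKV} places them among pre-Calabi-Yau structures. As in \cite{IKV}, the algebra $A$ sits in degree $0$ and $A^*$ in degree $1$. A structure is of \emph{type B} if the only components of its ternary operation $m_3$ are $A\times A^*\times A\to A$ and $A^*\times A\times A^*\to A^*$.

\begin{theorem}\label{main}
Let $A$ be an associative algebra over a field.
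\begin{enumerate}
\item[\rm(1)] For every pre-Calabi-Yau structure $m=\sum_{n\geq2}m_n$ of type B on $A$ with $m_4=0$, the formula
$$
\langle g\oo f,\db{b,a}\rangle=\langle m_3(a,f,b),g\rangle,\qquad a,b\in A,\quad f,g\in A^*,
$$
defines a double Poisson bracket on $A$.
\item[\rm(2)] This formula is a bijection from the pre-Calabi-Yau structures of type B with $m_n=0$ for all $n\geq4$ onto the double Poisson brackets on $A$.
\end{enumerate}
\end{theorem}

The proof in \cite{IKV} goes through the distributions of the inputs between $A$ and $A^*$, with a separate sign computation for each nontrivial one. Fern\'andez and Herscovich \cite{FH} extended the theorem to dg algebras, treating the Stasheff identities one arity at a time. Other approaches first construct a Lie algebra of higher Hochschild cochains; see Yeung \cite{Y} and Iyudu and Kontsevich \cite{IK2}. Leray and Vallette \cite{LV} identify this Lie algebra with the one governing curved homotopy double Poisson structures. Our subject is Theorem~\ref{main} itself, and we do not reprove these graded extensions.

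In the present grading, rotation of a word changes the cyclic form by exactly the sign which occurs in the Maurer-Cartan equation. The two signs cancel, so the equation becomes a sum without signs over the ways to cut a cyclic word into two arcs. Only words with three letters from $A$ matter, and in type B a cut must separate one segment between two such letters from the rest. This leaves three terms, in every arity, and the axioms are read off from them. Both directions of the theorem are obtained at once, with no list of inputs, no necklace bracket and no properads.

Several of the ideas involved are known. The sum over cuts is a form of the master equation of Kontsevich's noncommutative symplectic geometry \cite{Kf}, and it underlies the gluing formulae of \cite{KTV,LV,Y}. Pairing the Stasheff identities with the form and using cyclic symmetry is the method of \cite{FH,FH2}, which we regard as the closest earlier work. Polishchuk \cite{P} obtained the associative Yang-Baxter equation from a cyclic triple product by the mechanism which gives the Jacobi identity here. That associativity can be an instance of the double Jacobi identity is familiar from linear brackets on free algebras \cite{PV,ORS}. What we add is the reduction of the entire theorem to the identity \eqref{three}, together with two complements. First, the bracket takes values in the uncompleted $A\oo A$ even when $\dim A=\infty$. Second, we determine what happens when $m_3$ is not of type B.

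The paper is organized as follows. Section~\ref{defs} contains the definitions and the linear algebra needed in infinite dimension. In Section~\ref{cuts} we derive the three-term identity, and in Section~\ref{proof} we prove Theorem~\ref{main}. Section~\ref{rep}, which the proof does not use, concerns the remaining components of $m_3$ and representation spaces.

\section{Pre-Calabi-Yau algebras of finite and infinite dimension}\label{defs}

Let $A$ be an associative algebra over a field $\K$, not necessarily unital, and let $A^*=\mathrm{Hom}_\K(A,\K)$. Throughout, $a,b,c\in A$ and $f,g,h\in A^*$. We use the shifted grading, in which $A$ has degree $-1$, $A^*$ has degree $0$, and the operations $m_n\colon(A\oplus A^*)^{\oo n}\to A\oplus A^*$, $n\geq2$, have degree $1$.

A \emph{letter} is an element of $A$ or of $A^*$, and a \emph{word} is a finite sequence of letters. Commas denote concatenation, while juxtaposition denotes the product in $A$. The \emph{weight} $|W|$ of a word $W$ is the number of its letters from $A$. We write $m(W)=m_n(W)$ if $W$ has length $n\geq2$, and $m(W)=0$ if $W$ is shorter. Since $m(W)$ has degree $1-|W|$,
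\begin{equation}\label{deg}
m(W)\in A\ \text{ if }|W|=2,\qquad m(W)\in A^*\ \text{ if }|W|=1,
\end{equation}
and $m(W)=0$ for all other weights.

The natural form on $A\oplus A^*$ is $\langle a,f\rangle=f(a)=-\langle f,a\rangle$, with $A$ and $A^*$ isotropic. (The opposite overall sign would replace our bracket by its negative, which affects none of the axioms.) For a word $W$ and a letter $x$ put
$$
\omega(W,x)=\langle m(W),x\rangle .
$$
Cyclic invariance of $m$ means that $\omega$ changes by the Koszul sign when its first letter is moved to the end. By \eqref{deg}, $\omega$ vanishes on words of weight other than $2$. In weight $2$ the Koszul sign is $-1$ for a letter from $A$ and $+1$ for a letter from $A^*$. So $m$ is cyclically invariant if and only if, for all words $X,Y$,
\begin{equation}\label{rot}
\omega(X,Y)=(-1)^{|X|}\,\omega(Y,X).
\end{equation}

\begin{definition}
A \emph{pre-Calabi-Yau structure} on $A$ is a cyclically invariant family $m=(m_n)_{n\geq2}$ such that $m_2(a,b)=ab$ and the Maurer-Cartan equation
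$$
\MC(W):=\sum_{W=(X,I,Y)}(-1)^{|X|}\,m\bigl(X,m(I),Y\bigr)=0
$$
holds for every word $W$. We say that $m_3$, or $m$, is of \emph{type B} if $m_3$ vanishes on all words except those of the form $(a,f,b)$ and $(f,a,g)$.
\end{definition}

By \eqref{deg}, $A$ is then an $A_\infty$-subalgebra with no higher operations, so these are the $2$-pre-Calabi-Yau structures considered in \cite{IKV}.

\medskip\noindent
{\bf Example.} On words of length three, \eqref{rot} reads $\omega(a,b,f)=\omega(f,a,b)=-\omega(b,f,a)$. Hence the product of $A$ has exactly one cyclically invariant extension $m_2$, given by
\begin{equation}\label{m2}
m(a,b)=ab,\qquad m(b,f)(a)=f(ab),\qquad m(f,a)(b)=-f(ab).
\end{equation}
Up to the shift of degree, this is the trivial extension of $A$ by the bimodule $A^*$. It is the binary operation of every pre-Calabi-Yau structure on $A$.

\medskip
The next statement is obvious in finite dimension. In general it rests on the classical fact that $\dim V^*>\dim V$ for every infinite dimensional vector space $V$ \cite[Chapter IX]{J}. This is the only outside result used in the proof of Theorem~\ref{main}.

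\begin{proposition}\label{finite}
Let $S,T\colon A^*\to A$ be linear maps with $g(Sf)=f(Tg)$ for all $f,g$. Then there is a unique $t\in A\oo A$ such that $g(Sf)=(g\oo f)(t)$ for all $f,g$.
\end{proposition}

\begin{proof}
Let $U$ and $V$ be the images of $S$ and $T$. We have $Sf=0$ if and only if $f|_V=0$, so $U\cong V^*$. By symmetry $V\cong U^*$. Thus $V\cong V^{**}$, which forces $\dim V<\infty$. Take a basis $v_i$ of $V$ and $f_i\in A^*$ with $f_i(v_j)=\delta_{ij}$. Since $f-\sum f(v_i)f_i$ vanishes on $V$, we get $Sf=\sum f(v_i)Sf_i$, and $t=\sum Sf_i\oo v_i$ works. It is unique because the functionals $g\oo f$ separate the points of $A\oo A$.
\end{proof}

\section{Cyclic form of the Maurer-Cartan equations}\label{cuts}

In this section $m$ is any cyclically invariant family. Let $(x\mid y)$ be the \emph{symmetric} evaluation pairing: $(a\mid f)=(f\mid a)=f(a)$, with $A$ and $A^*$ isotropic. Since $\langle y,x\rangle=(-1)^{|x|}(x\mid y)$ for a letter $x$, the rule \eqref{rot} gives
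\begin{equation}\label{first}
\omega(x,W)=\bigl(x\mid m(W)\bigr).
\end{equation}

Write the letters of a word $N$ around a circle. A \emph{cut} of $N$ is an unordered partition $\{I,J\}$ of its positions into two nonempty arcs, each read in the direction of the circle. Put
$$
\Phi(N)=\sum_{\text{cuts }\{I,J\}}\bigl(m(I)\mid m(J)\bigr).
$$
By its definition, $\Phi(N)$ does not change when $N$ is rotated.

\begin{lemma}\label{cutlemma}
The Maurer-Cartan equation holds if and only if $\Phi(N)=0$ for all words $N$.
\end{lemma}

\begin{proof}
Let $x$ be a letter and $W$ a word. Using \eqref{first}, \eqref{rot} and \eqref{first} again,
\begin{align*}
\bigl(x\mid\MC(W)\bigr)
&=\sum_{W=(X,I,Y)}(-1)^{|X|}\,\omega\bigl(x,X,m(I),Y\bigr)\\
&=(-1)^{|x|}\sum_{W=(X,I,Y)}\bigl(m(I)\mid m(Y,x,X)\bigr)=(-1)^{|x|}\,\Phi(x,W).
\end{align*}
The last equality holds because each cut of $(x,W)$ has exactly one arc $I$ not containing $x$. The pairing is nondegenerate, and the lemma follows.
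\end{proof}

By \eqref{deg}, a cut contributes only if its arcs have weights $2$ and $1$. So $\Phi(N)=0$ unless, up to rotation,
$$
N=(a,u,b,v,c,w),
$$
where $u,v,w$ are possibly empty words in letters from $A^*$.

\begin{proposition}\label{threeprop}
Let $m=m_2+m_3$ be cyclically invariant and of type B. Then
\begin{equation}\label{three}
\begin{aligned}
\Phi(a,u,b,v,c,w)={}&\omega\bigl(m(a,u,b),v,c,w\bigr)+\omega\bigl(m(b,v,c),w,a,u\bigr)\\
&+\omega\bigl(m(c,w,a),u,b,v\bigr),
\end{aligned}
\end{equation}
and the Maurer-Cartan equation holds if and only if $\Phi$ vanishes on all words
\begin{equation}\label{words}
(a,b,c,h),\qquad (a,b,f,c,g),\qquad (a,f,b,g,c,h).
\end{equation}
\end{proposition}

\begin{proof}
The operation $m$ can be nonzero only on the words
$$
(a,b),\ (a,f,b)\ \text{ of weight }2,\qquad (a,f),\ (f,a),\ (f,a,g)\ \text{ of weight }1 .
$$
Those of weight $2$ begin and end in $A$. Hence the arc of weight $2$ in a contributing cut is $(a,u,b)$, $(b,v,c)$ or $(c,w,a)$, and \eqref{three} follows by \eqref{first}. No word in the list has two adjacent letters from $A^*$, so all three terms vanish unless each of $u,v,w$ has at most one letter. They also vanish if $u,v,w$ are all empty, as $m$ is zero on single letters. Up to rotation, the remaining words are those in \eqref{words}.
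\end{proof}

\section{The three-term identity and double Poisson bracket}\label{proof}

We first recall the axioms of \cite{VdB}. For $p,q,r\in A$ write
\begin{gather*}
(p\oo q)^{op}=q\oo p,\qquad a(p\oo q)b=ap\oo qb,\\
\db{a,p\oo q}_L=\db{a,p}\oo q,\qquad \tau(p\oo q\oo r)=r\oo p\oo q .
\end{gather*}

\begin{definition}
A \emph{double Poisson bracket} is a linear map $\db{\cdot,\cdot}\colon A\oo A\to A\oo A$ satisfying anti-symmetry, the Leibniz rule and the Jacobi identity:
\begin{gather*}
\db{a,b}=-\db{b,a}^{op},\\
\db{c,ab}=a\db{c,b}+\db{c,a}b,\\
\mathrm{Jac}(a,b,c):=\db{a,\db{b,c}}_L+\tau\db{b,\db{c,a}}_L+\tau^2\db{c,\db{a,b}}_L=0 .
\end{gather*}
\end{definition}

In our notation the formula of Theorem~\ref{main} is
\begin{equation}\label{br}
(g\oo f)\db{b,a}=g\bigl(m(a,f,b)\bigr)=\omega(a,f,b,g).
\end{equation}

\begin{lemma}\label{skew}
For every cyclically invariant $m_3$, formula \eqref{br} defines an anti-symmetric linear map $A\oo A\to A\oo A$. Every such map comes from exactly one cyclically invariant $m_3$ of type B.
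\end{lemma}

\begin{proof}
On alternating words of length four, \eqref{rot} says that $\omega(a,f,b,g)=-\omega(f,b,g,a)=-\omega(b,g,a,f)$, that is,
$$
m(f,b,g)(a)=g\bigl(m(a,f,b)\bigr),\qquad g\bigl(m(a,f,b)\bigr)=-f\bigl(m(b,g,a)\bigr).
$$
The second equality lets us apply Proposition~\ref{finite} to $S=m(a,\cdot,b)$ and $T=-m(b,\cdot,a)$. So \eqref{br} defines an element $\db{b,a}\in A\oo A$, which is bilinear in $a,b$ by uniqueness. The second equality is then precisely anti-symmetry. Conversely, given an anti-symmetric map, \eqref{br} prescribes $m(a,f,b)=(\id\oo f)\db{b,a}$, and the first equality prescribes $m(f,b,g)$. With these values both equalities hold.
\end{proof}

\begin{restated}
{\rm(1)} For a pre-Calabi-Yau structure of type B with $m_4=0$, the bracket \eqref{br} is double Poisson. {\rm(2)} Formula \eqref{br} is a bijection from the pre-Calabi-Yau structures $m_2+m_3$ of type B onto the double Poisson brackets on $A$.
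\end{restated}

\begin{proof}
We begin with (2). By \eqref{m2} and Lemma~\ref{skew}, the cyclically invariant families $m_2+m_3$ of type B extending the product of $A$ correspond bijectively to the anti-symmetric brackets. For such a family,
\begin{gather*}
\omega(a,b,f)=f(ab),\qquad \omega(a,f,b)=-f(ba),\\
m(a,f,b)=(\id\oo f)\db{b,a}=-(f\oo\id)\db{a,b}.
\end{gather*}
We substitute these values and \eqref{br} into \eqref{three}, for the three words \eqref{words}.

With one letter from $A^*$, the third term of \eqref{three} is zero, and
$$
\Phi(a,b,c,h)=\omega(ab,c,h)+\omega(bc,h,a)=h\bigl((ab)c-a(bc)\bigr)=0 .
$$
With two letters from $A^*$,
\begin{equation}\label{leib}
\begin{aligned}
\Phi(a,b,f,c,g)&=\omega(ab,f,c,g)-g\bigl(a\,m(b,f,c)\bigr)+f\bigl(m(c,g,a)\,b\bigr)\\
&=(g\oo f)\bigl(\db{c,ab}-a\db{c,b}-\db{c,a}b\bigr).
\end{aligned}
\end{equation}
With three letters from $A^*$, the first term of \eqref{three} is
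$$
(h\oo g)\db{c,m(a,f,b)}=(h\oo g\oo f)\db{c,\db{b,a}}_L .
$$
The other two are obtained from it by permuting the pairs $(a,f)$, $(b,g)$, $(c,h)$ cyclically. Since $g\oo f\oo h=(h\oo g\oo f)\tau$ and $f\oo h\oo g=(h\oo g\oo f)\tau^2$, we get
\begin{equation}\label{jac}
\Phi(a,f,b,g,c,h)=(h\oo g\oo f)\,\mathrm{Jac}(c,b,a).
\end{equation}
Products of functionals separate the points of $A^{\oo2}$ and $A^{\oo3}$. So, by Proposition~\ref{threeprop}, the Maurer-Cartan equation holds if and only if the bracket satisfies the Leibniz rule and the Jacobi identity. This proves (2).

For (1), note that the Maurer-Cartan equations of arity at most five involve only $m_2$, $m_3$ and $m_4$. If $m_4=0$, they hold for the truncation $m_2+m_3$, whose equations of higher arity are empty. The truncation is therefore a pre-Calabi-Yau structure of type B with the same bracket, and (2) applies.
\end{proof}

\section{Operations of type A and Poisson brackets on representation spaces}\label{rep}

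By \eqref{deg}, the only other components that $m_3$ can have are those on the words $(a,b,f)$, $(f,a,b)$, $(a,f,g)$ and $(f,g,a)$. In \cite{IKV} they are called operations of \emph{type A}. The first half of the theorem is worded there in terms of the type B component of a solution, and it is proved for solutions in which the type A operations vanish, as in Theorem~\ref{main}. Section 5 of that paper imposes the Leibniz rule as an extra hypothesis when they do not vanish. We now compute the exact obstruction and show that it can be nonzero.

\begin{proposition}\label{typeA}
For any pre-Calabi-Yau structure with $m_4=0$, the bracket \eqref{br} is anti-symmetric, satisfies the Jacobi identity, and
$$
(g\oo f)\bigl(\db{c,ab}-a\db{c,b}-\db{c,a}b\bigr)=f\bigl(c\,m(g,a,b)\bigr)-g\bigl(m(a,b,f)\,c\bigr).
$$
In particular, it is double Poisson if and only if the right-hand side vanishes identically.
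\end{proposition}

\begin{proof}
Anti-symmetry is Lemma~\ref{skew}. As $m_4=0$, the only cuts of $(a,f,b,g,c,h)$ that contribute have two arcs of length three. These are the three cuts in \eqref{three}, so \eqref{jac} still holds. The word $(a,b,f,c,g)$ has five cuts into arcs of lengths two and three. Three of them were computed in \eqref{leib}. By \eqref{m2}, the other two give
\begin{align*}
\bigl(m(a,b,f)\mid m(c,g)\bigr)&=g\bigl(m(a,b,f)\,c\bigr),\\
\bigl(m(g,a,b)\mid m(f,c)\bigr)&=-f\bigl(c\,m(g,a,b)\bigr).
\end{align*}
It remains to apply Lemma~\ref{cutlemma}.
\end{proof}

\noindent
{\bf Example.} Let $A$ be the algebra of strictly upper triangular $3\times3$ matrices. It has a basis $x,y,z$ whose only nonzero product is $xy=z$. Let $\xi,\eta,\zeta$ be the dual basis. Define $m=m_2+m_3$ by \eqref{m2} and
$$
\omega(x,\eta,x,\zeta)=\omega(x,x,\eta,\zeta)=1,
$$
extended to the rotations of these two words by \eqref{rot}, and by zero to all other basis words of length four. On basis words of length three, $\omega$ is supported on the rotations of $(x,y,\zeta)$.

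The letters in these three cyclic words are $x,y,\eta,\zeta$, and the only dual pair among them is $y,\eta$. By \eqref{first}, a cut of a basis word can therefore contribute only if one arc comes from deleting $y$ from one of the three cyclic words, and the other from deleting $\eta$. These arcs and their values are
$$
m(\zeta,x)=-\eta,\qquad m(\zeta,x,x)=y,\qquad m(x,\zeta,x)=-y .
$$
Both possible cuts belong to the same cyclic word $(\zeta,x,\zeta,x,x)$, each occurring once, and they cancel. By Lemma~\ref{cutlemma}, $m$ is a pre-Calabi-Yau structure, and $m_4=0$. Its bracket has $\db{x,x}=z\oo y-y\oo z$, so
$$
x\db{x,x}+\db{x,x}x=-z\oo z\neq0=\db{x,x^2}.
$$
Thus part (1) of Theorem~\ref{main} is false without the type B hypothesis.

\medskip
For completeness we record the consequence for representation spaces drawn in \cite{IKV}. Write $a_{ij}$ for the function $\rho\mapsto\rho(a)_{ij}$ on $\mathrm{Rep}_nA$, and $\db{a,b}=\sum\db{a,b}'\oo\db{a,b}''$.

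\begin{corollary}
Let $A$ be a finitely generated unital algebra over a field of characteristic zero. Let $m$ be a pre-Calabi-Yau structure on $A$ with $m_4=0$ for which the obstruction in Proposition~\ref{typeA} vanishes, for instance one of type B. Then
$$
\{a_{ij},b_{kl}\}=\sum\db{a,b}'_{kj}\,\db{a,b}''_{il}
$$
is a $GL_n$-invariant Poisson bracket on $\mathrm{Rep}_nA$.
\end{corollary}

\begin{proof}
Van den Bergh \cite[Section 7]{VdB} proves this for every double Poisson bracket, and \eqref{br} is one by Proposition~\ref{typeA}.
\end{proof}

\noindent
{\bf Remark.} The cuts also explain the role of $m_4$. Without the hypothesis $m_4=0$, the six cuts of $(a,f,b,g,c,h)$ with an arc $I$ of length two contribute as well. Lemma~\ref{cutlemma} then gives
$$
(h\oo g\oo f)\,\mathrm{Jac}(c,b,a)=-\sum_I\bigl(m_2(I)\mid m_4(J)\bigr),
$$
where $J$ is the arc complementary to $I$.

\end{document}
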